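\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\regst}{reg-stab}
\DeclareMathOperator{\conv}{conv}
\def\Nset{\mathbb N}
\def\Rset{\mathbb R}
\def\abf{\mathbf a}
\def\bbf{\mathbf b}
\def\cbf{\mathbf c}
\def\ebf{\mathbf e}
\def\ubf{\mathbf u}
\def\vbf{\mathbf v}
\def\Xbf{\mathbf X}
\def\Ybf{\mathbf Y}
\def\mfr{\mathfrak m}

\begin{document}

\title[Degree excess functions]{Short proofs on the degree excess of powers of homogeneous ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Hoa's theorems on the maximal generating degree $d(I^n)$ of the powers of a homogeneous ideal. Every non-increasing function is shown to be the degree excess function of an explicit monomial ideal in three variables. The same construction shows that $f$ is a degree excess function if and only if $f$ is eventually constant and $f(n)/n$ is non-increasing. We also reprove, with better bounds, the upper estimate for the degree excess of a monomial ideal and the exponential worst-case estimates for the Castelnuovo-Mumford regularity of powers.
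\end{abstract}

\maketitle

\section*{Introduction}

Let $I$ be a non-zero proper homogeneous ideal of a polynomial ring over a field $K$, and let $d(I^n)$ be the largest degree of a minimal generator of $I^n$. For large $n$ this is a linear function of $n$, with slope denoted by $p(I)$, see \cite{CHT, Ko}. Its values for small $n$ are recorded by the degree excess function $\epsilon(I;n)=d(I^n)-p(I)n$, which was introduced by Hoa \cite{Hoa}. The initial behavior of other invariants of powers has been studied in \cite{HNTT} for the depth and in \cite{AHZ, AK} for the number of generators. For the regularity and the saturation degree, Hoa, Nguyen and Trung \cite{HNT1, HNT2} realize prescribed sequences by inserting them as exponents in the defining equations of a quotient ring. Our construction also uses the sequence as a list of exponents, but it takes place in a polynomial ring.

There are four theorems in \cite{Hoa}, and we prove all of them. The first two say that $\epsilon(I;n)$ can be any non-increasing function \cite[Theorem 1.9]{Hoa} and can have prescribed local maxima \cite[Theorem 1.10]{Hoa}. They are obtained there by analyzing the powers of several special ideals and multiplying such ideals in disjoint sets of variables. We keep Hoa's device of raising the degree of a generator by a power of an extra variable, but we apply it to all monomials of one degree at once. The minimal generators of every power can then be written down (Lemma \ref{W}). The first theorem follows in a few lines, in three variables (Theorem \ref{Dec}). The second follows from a description of all degree excess functions (Theorem \ref{Char}), which answers Problem 1 of \cite{Hoa}. The necessity of the conditions in this description is in \cite[Lemma 1.3]{Hoa}; their sufficiency appears to be new.

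The third theorem \cite[Theorem 2.4]{Hoa} computes $p(I)$ for a monomial ideal in $s$ variables, and bounds a reduction number and $\epsilon(I;n)$. We follow Hoa's outline, but replace the linear programming argument by an estimate for the volume of one simplex. This removes a factor $s^{s/2}$ (Theorem \ref{Lead}). The same volume estimate is used by T. N. Trung \cite[Section 2]{Tr} in the study of associated primes of powers. That the vertices of the Newton polyhedron give a reduction goes back to Singla \cite[Proposition 2.1]{Si}.

The fourth theorem \cite[Theorem 2.8]{Hoa} gives exponential worst-case bounds for the constant term and the stability index of $\reg(I^n)$. Its proof computes the determinants attached to a cycle of monomials. We open the cycle into a chain, and a single substitution then replaces the determinants (Theorem \ref{Reg}). The final step, through the least common multiple of the generators, is Hoa's. For $m$ variables, the theorem is stated in \cite{Hoa} for homogeneous ideals with $d(I)\ge 3$, while the monomial examples given there have $d(I)\ge m+1$. Our monomial examples need $d(I)\ge m$, and Proposition \ref{Bin} supplies homogeneous examples for every $d(I)\ge3$.

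Section \ref{A} deals with the realization of functions, and Section \ref{B} with the bounds. No result of \cite{Hoa} is used in the proofs.

\section{Degree excess functions}\label{A}

We write $\Nset$ for the set of non-negative integers. For $\abf\in\Nset^k$, the length $|\abf|$ is the sum of the coordinates. Unit vectors are denoted by the letter $\ebf$. Ideals are non-zero, proper and homogeneous, $\mfr$ is the ideal generated by all variables, and numerical functions are defined for $n\ge1$.

We use the following results of \cite{CHT} and \cite{Ko}. There are integers $p(I)\ge1$ and $c(I),e(I)\geq 0$ such that
\begin{equation}\label{Lin}
d(I^n)=p(I)n+c(I)\quad\text{and}\quad \reg(I^n)=p(I)n+e(I)\quad\text{for } n\gg0 .
\end{equation}
In particular, if $d(I^n)-pn$ is bounded, then $p=p(I)$. Moreover, the ideal $J$ generated by the forms of $I$ of degree at most $p(I)$ satisfies $I^{n+1}=JI^n$ for some $n\ge 0$. As in \cite{Hoa}, $r(I)$ denotes the least such $n$.

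By a {\it weight} we mean a function $w:\Nset^k\to\Nset\cup\{\infty\}$ for which $w(0)=0$ and there is an integer $g\ge1$ with $w(\abf)=0$ whenever $|\abf|\ge g$. We set
$$w_n(\bbf)=\min\{w(\abf_1)+\cdots+w(\abf_n)\mid \abf_i\in\Nset^k,\ \abf_1+\cdots+\abf_n=\bbf\}.$$
Zero summands are allowed, so $w_n\le w$. Having fixed $g$, we consider the ideal
$$I_w=\big(X^{2g-|\abf|}\,\Ybf^{\abf}Z^{w(\abf)}\ \big|\ |\abf|\le 2g,\ w(\abf)<\infty\big)\subset K[X,Y_1,\dots,Y_k,Z].$$

\begin{lem}\label{W}
We have $p(I_w)=2g$, and $\epsilon(I_w;n)$ is the largest finite value of $w_n$.
\end{lem}

\begin{proof}
If $|\bbf|\le 2gn$, the minimum defining $w_n(\bbf)$ is attained with all $|\abf_i|\le 2g$. This is automatic for $|\bbf|\le 2g$. Otherwise $jg\le|\bbf|\le 2jg$ for some $j\le n$, so $\bbf$ is a sum of $j$ vectors of length between $g$ and $2g$, and these have weight $0$. Hence $I_w^n$ is generated by the monomials
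$$X^{2gn-|\bbf|}\,\Ybf^{\bbf}Z^{w_n(\bbf)},\qquad |\bbf|\le 2gn,\quad w_n(\bbf)<\infty .$$
None of them divides another, since their parts in $X,\Ybf$ are distinct and of equal degree. As $w_n(\bbf)=0$ for $|\bbf|\ge g$, it follows that $d(I_w^n)-2gn$ is the largest finite value of $w_n$. This value is bounded independently of $n$, because a vector of length less than $g$ has fewer than $g$ non-zero summands.
\end{proof}

\begin{thm}\label{Dec}
For every non-increasing function $f$ with values in $\Nset$ there is a monomial ideal $I\subset K[X,Y,Z]$ with $\epsilon(I;n)=f(n)$ for all $n\ge1$.
\end{thm}

\begin{proof}
Choose $M\ge1$ and $c$ such that $f(n)=c$ for $n\ge M$. Define a weight on $\Nset$ by
$$w(1)=c,\qquad w(2i+1)=w(2i+2)=f(i)\quad(1\le i<M),$$
and $w(j)=0$ for all other $j$. In particular $w(2)=0$. By Lemma \ref{W} it suffices to show that $\max w_n=f(n)$.

A number $j\le 2n$ is a sum of $n$ terms from $\{0,1,2\}$ with at most one term equal to $1$, so $w_n(j)\le c\le f(n)$. For $j>2n$ we have $w_n(j)\le w(j)\le f(n)$.

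If $n\ge M$, then $w_n(1)=c=f(n)$. If $n<M$, any expression of $2n+1$ as a sum of $n$ terms has a term between $3$ and $2n+1$. This term has weight at least $f(n)$, so $w_n(2n+1)\ge f(n)$.
\end{proof}

\noindent{\it Remark}. Like the ideals of \cite[Theorem 1.9]{Hoa}, this ideal has $r(I)\le1$. Indeed, $w(2)=0$ and $w$ is non-increasing from $3$ on. So if $w(i),w(j)>0$, then $w(i+j)<w(i)+w(j)$. Every minimal generator of $I^2$ therefore has a factor of weight $0$, that is, $I^2=JI$.
\medskip

Allowing the value $\infty$ gives all degree excess functions.

\begin{thm}\label{Char}
For a function $f$ with values in $\Nset$, the following are equivalent:
\begin{itemize}
\item[(i)] $f$ is the degree excess function of a monomial ideal;
\item[(ii)] $f$ is the degree excess function of a homogeneous ideal;
\item[(iii)] $f$ is eventually constant and $f(n)/n$ is non-increasing.
\end{itemize}
\end{thm}

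\begin{proof}
(i) $\Rightarrow$ (ii) is trivial.

(ii) $\Rightarrow$ (iii). The function is eventually constant by (\ref{Lin}). Some product of $n+1$ homogeneous generators of $I$ has degree $d(I^{n+1})$ and lies outside $\mfr I^{n+1}$. Deleting a factor of least degree leaves an element of $I^n\setminus\mfr I^n$. Hence $d(I^n)\ge\frac n{n+1}d(I^{n+1})$, which says that $f(n)/n\ge f(n+1)/(n+1)$.

(iii) $\Rightarrow$ (i). Let $f$ be constant from $M\geq 1$ on. For each $N\le M$, write $f(N)=c_{N1}+\cdots+c_{NN}$ with non-negative integers $c_{N1}\ge\cdots\ge c_{NN}$ that differ by at most one. Then
\begin{equation}\label{Bal}
S_n:=c_{N1}+\cdots+c_{Nn}\le f(n)\qquad(1\le n\le N).
\end{equation}
This holds for $n=N$. If it holds for $n+1$, then $S_n\le n(c_{N,n+1}+1)$ gives
$$(n+1)S_n\le nS_{n+1}+n\le nf(n+1)+n\le (n+1)f(n)+n,$$
so the integer $S_n$ is at most $f(n)$.

Let $k=1+2+\cdots+M$, and label the unit vectors of $\Nset^k$ as $\ebf_{Ni}$, where $1\le i\le N\le M$. Consider the boxes
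$$B_N=\{a_1\ebf_{N1}+\cdots+a_N\ebf_{NN}\mid 0\le a_i\le N+1\},$$
any two of which meet only in $0$. Let $w$ vanish at $0$ and outside the boxes. For $0\ne\abf\in B_N$ put
$$w(\abf)=\begin{cases}
c_{Ni}&\text{if }\abf=(N+1)\ebf_{Ni},\\
0&\text{if $N<M$ and all entries of $\abf$ are $0$ or $1$},\\
\infty&\text{otherwise}.
\end{cases}$$
By Lemma \ref{W} it suffices to show that the largest finite value of $w_n$ is $f(n)$.

Outside the boxes $w_n$ vanishes. Let $\bbf\in B_N$ with $w_n(\bbf)<\infty$. All summands of $\bbf$ lie in $B_N$, and each $(N+1)\ebf_{Ni}$ occurs at most once. So $w_n(\bbf)\le f(\min\{n,N\})$ by (\ref{Bal}). This bound equals $f(n)$ if $n\le N$ or $N=M$. In the remaining case, $\bbf$ is a sum of $N+1\le n$ vectors with entries $0$ or $1$, and $w_n(\bbf)=0$.

Now take $N=\min\{n,M\}$ and $\bbf=(N+1)(\ebf_{N1}+\cdots+\ebf_{NN})$. Any decomposition of $\bbf$ into $n$ summands of finite weight contains every $(N+1)\ebf_{Ni}$. For $N=M$ no other non-zero summand is available. For $N<M$ we have $n=N$, and $N$ entries equal to $0$ or $1$ cannot add up to $N+1$. Hence $w_n(\bbf)=f(N)=f(n)$.
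\end{proof}

A function $f$ has a local maximum at $n\ge2$ if $f(n)$ exceeds both $f(n-1)$ and $f(n+1)$.

\begin{cor}\label{Max}
Let $2\le n_1<\cdots<n_k$ be integers with $n_{i+1}-n_i\ge2$. There is a monomial ideal whose degree excess function has its local maxima exactly at $n_1,\dots,n_k$.
\end{cor}

\begin{proof}
Let $f(n)=n_k+1$ for $n\in\{n_1,\dots,n_k\}$ and $f(n)=n_k$ otherwise. If $f(n+1)>f(n)$, then $n<n_k$, so $nf(n+1)=n(n_k+1)\le(n+1)n_k=(n+1)f(n)$. Thus Theorem \ref{Char} applies.
\end{proof}

\section{Bounds for powers of monomial ideals}\label{B}

Let $I\subset K[X_1,\dots,X_s]$ be a monomial ideal. Its Newton polyhedron $NP(I)$ is the convex hull of the exponents of the monomials in $I$. The set $V(I)$ of its vertices consists of exponents of minimal generators, and $NP(I)=\conv(V(I))+\Rset_+^s$. We put $\delta(I)=\max\{|\vbf|\mid\vbf\in V(I)\}$.

We need Carath\'eodory's theorem for cones \cite[Chapter 7]{Sch}: a vector in the cone generated by a finite set is a non-negative combination of linearly independent members of that set.

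\begin{lem}\label{Vol}
Let $\delta=\delta(I)$. For each monomial $\Xbf^{\vbf}\in I$ there is an integer $1\le N\le\delta^s$ such that $\Xbf^{N\vbf}$ is divisible by a product of $N$ monomials with exponents in $V(I)$.
\end{lem}

\begin{proof}
The vector $(\vbf,1)$ lies in the cone generated by the $(\ubf,1)$, $\ubf\in V(I)$, and the $(\ebf_j,0)$. Write it as a non-negative combination of linearly independent ones. At least one $(\ubf,1)$ occurs, so we can add vectors $(\ebf_j,0)$ to obtain a basis of $\Rset^{s+1}$. Let $N$ be the absolute value of its determinant. By Cramer's rule, $N(\vbf,1)$ is a combination of the basis with coefficients in $\Nset$. The coefficients of the vectors $(\ubf,1)$ add up to $N$, which gives the divisibility.

Let the basis contain $s-\ell$ vectors $(\ebf_j,0)$. Expanding along them, we get $N=|\det((\ubf_0',1),\dots,(\ubf'_\ell,1))|$, where each $\ubf'_i\in\Nset^\ell$ is a vertex with $s-\ell$ coordinates deleted. So $N/\ell!$ is the volume of the simplex spanned by the $\ubf_i'$. This simplex lies in $\{\mathbf x\in\Rset_+^\ell\mid x_1+\cdots+x_\ell\le\delta\}$, which has volume $\delta^\ell/\ell!$. Hence $N\le\delta^\ell\le\delta^s$.
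\end{proof}

\begin{thm}\label{Lead}
Let $I$ be a monomial ideal in $s$ variables, let $\delta=\delta(I)$, and let $q$ be the number of minimal monomial generators of $I$ of degree greater than $\delta$. Then:
\begin{itemize}
\item[(i)] $p(I)=\delta$, that is, $d(I^n)-\delta n$ is a non-negative constant for $n\gg0$;
\item[(ii)] $r(I)\le q(\delta^s-1)$;
\item[(iii)] $\epsilon(I;n)\le q(\delta^s-1)(d(I)-\delta)$ for all $n\ge1$.
\end{itemize}
\end{thm}

\begin{proof}
Let $\vbf$ be a vertex. If $\Xbf^{n\vbf}\in\mfr I^n$, then $n\vbf=\abf_1+\cdots+\abf_n+\cbf$ with $\abf_i\in NP(I)$ and $0\ne\cbf\in\Nset^s$. Both points $\vbf\pm\cbf/n$ then lie in $NP(I)$, which is impossible for a vertex. Hence $d(I^n)\ge\delta n$.

Let $J$ be generated by the monomials of $I$ of degree at most $\delta$, and put $\rho=q(\delta^s-1)$. A product of $\rho+1$ minimal generators of $I$ either has a factor in $J$ or contains one of the other $q$ generators at least $\delta^s$ times. In both cases it lies in $JI^\rho$, by Lemma \ref{Vol}. So $I^{n+1}=JI^n$ for $n\ge\rho$.

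It follows that $d(I^n)-\delta n$ is non-increasing for $n\ge\rho$. Being non-negative, it is eventually constant. This proves (i), and shows that $J$ is the ideal used to define $r(I)$, whence (ii). For $n\le\rho$ we have $d(I^n)-\delta n\le n(d(I)-\delta)$, which gives (iii).
\end{proof}

We turn to lower bounds. Let $\regst(I)$ be the least $t\ge1$ such that $\reg(I^n)=p(I)n+e(I)$ for all $n\ge t$. Recall that $d(I)\le\reg(I)$. If $I$ is monomial, the Taylor resolution \cite[Section 7.1]{HH} shows that $\reg(I)$ is at most the degree of the least common multiple of the generators.

\begin{lem}\label{Sub}
Let $g_0,\dots,g_k,h$ be forms of degree $\delta$ in $S=K[X_0,\dots,X_k]$, and let $I=(g_0,\dots,g_k,hZ)\subset S[Z]$. Assume that $N\ge2$ and that a $K$-algebra homomorphism $\varphi:S\to K[T]/(T^N-1)$ satisfies
$$\varphi(g_0)=1,\qquad \varphi(g_1),\dots,\varphi(g_k)\in K,\qquad \varphi(h)=T^u\ \text{ with }\gcd(u,N)=1.$$
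Then $d(I)=\delta+1$. If $p(I)=\delta$, then $e(I)\ge N-1$.
\end{lem}

\begin{proof}
Let $t=\min\{n,N-1\}$. The part of $\mfr I^n$ of degree $\delta n$ in the $X_i$ and degree $t$ in $Z$ is spanned by the forms $Gh^jZ^t$, where $j<t$ and $G$ is a product of $n-j$ of the $g_i$. Applying $\varphi$ and setting $Z=1$ sends them into the span of $1,T^u,\dots,T^{u(t-1)}$. This span does not contain $T^{ut}$, the image of $g_0^{n-t}(hZ)^t$. So this element lies in $I^n\setminus\mfr I^n$, and $\reg(I^n)\ge d(I^n)\ge\delta n+t$. Take $n=1$ for the first claim and $n\gg0$ for the second.
\end{proof}

\begin{thm}\label{Reg}
For all $d\ge m\ge4$ there is a monomial ideal $I$ in $m$ variables with $d(I)=d$ such that
\begin{itemize}
\item[(i)] $e(I)\ge(d-2)^{m-2}-1>(d-2)^{m-3}$,
\item[(ii)] $\regst(I)>\frac1{m-1}(d-2)^{m-4}$.
\end{itemize}
\end{thm}

\begin{proof}
Put $k=m-2$, $\delta=d-1$, $b=d-2$ and $N=b^k$, so that $b\ge k\ge2$. In Lemma \ref{Sub} take
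$$g_0=X_0^\delta,\qquad g_i=X_{i-1}X_i^{b}\quad(1\le i\le k),\qquad h=X_0^{\delta-k}X_1\cdots X_k,$$
and $\varphi(X_i)=T^{(-b)^{k-i}}$. Then $\varphi(X_0)=1$, all $\varphi(g_i)=1$, and $\varphi(h)=T^u$ with $u\equiv1\pmod b$. So the lemma applies and $d(I)=d$.

Define $\lambda_k=1/b$, $\lambda_i=(1-\lambda_{i+1})/b$ for $k>i\ge1$, and $\lambda_0=(\delta-k-\lambda_1)/\delta$. Then $\lambda_1,\dots,\lambda_k\in[0,1]$, and $\lambda_0\ge0$ because $\delta>k$. The exponent of $h$ is the combination of the exponents of the $g_i$ with these coefficients, and comparing degrees gives $\sum\lambda_i=1$. So all vertices of $NP(I)$ come from the $g_i$, and $p(I)=\delta$ by Theorem \ref{Lead}(i). Hence $e(I)\ge b^k-1>b^{k-1}$, which is (i).

Let $t=\regst(I)$. All generators of $I^t$ divide $(X_0^\delta X_1^b\cdots X_k^bZ)^t$. Therefore $\delta t+e(I)=\reg(I^t)\le(\delta+kb+1)t$, and
$$t\ge\frac{e(I)}{kb+1}>\frac{b^{k-1}}{(k+1)b}=\frac{(d-2)^{m-4}}{m-1}.\qedhere$$
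\end{proof}

The theorem covers all pairs $(m,d)$ treated in the proof of \cite[Theorem 2.8]{Hoa}. For homogeneous ideals the condition $d\ge m$ can be dropped. We use a chain of binomials modelled on the classical example showing that the exponent in the Nullstellensatz can be exponential, see \cite{Br}.

\begin{prop}\label{Bin}
For all $m\ge4$ and $d\ge3$ there is a homogeneous ideal $I$ in $m$ variables with $d(I)=d$ such that
\begin{itemize}
\item[(i)] $e(I)\ge(d-1)^{m-2}-1>(d-2)^{m-3}$,
\item[(ii)] $\regst(I)\ge(d-2)^{m-2}>\frac1{m-1}(d-2)^{m-4}$.
\end{itemize}
\end{prop}

\begin{proof}
Keep $k=m-2$, $\delta=d-1$ and $b=d-2$, and put $N=\delta^k$. In Lemma \ref{Sub} take
$$g_0=X_0^\delta,\qquad g_i=X_i^\delta-X_0^bX_{i+1}\quad(1\le i<k),\qquad g_k=X_k^\delta,\qquad h=X_0^bX_1,$$
with $\varphi(X_0)=1$ and $\varphi(X_i)=T^{\delta^{i-1}}$ for $i\ge1$. Each $\varphi(g_i)$ is $0$ or $1$, and $\varphi(h)=T$, so $d(I)=d$.

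The $g_i$ form a system of parameters of $S$; let $Q$ be the ideal they generate. Since $S$ is finite over $K[g_0,\dots,g_k]$, the form $h$ satisfies a homogeneous monic equation over this ring, say of degree $\nu$. Then $(hZ)^\nu\in QI^{\nu-1}$, so $I^{n+1}=QI^n$ for $n\ge\nu-1$. Thus $d(I^n)-\delta n$ is bounded and $p(I)=\delta$. By the binomial formula,
$$e(I)\ge N-1=(b+1)^k-1\ge b^k+kb,$$
which proves (i).

Let $t=\regst(I)$. The complete intersection $S/Q$ vanishes in degrees above $(k+1)b$. By induction on $t$, the ring $S/Q^t$ vanishes in degrees above $\sigma=\delta(t-1)+(k+1)b=\delta t+kb-1$. Grading by $Z$, write
$$E=S[Z]/I^t=\bigoplus_{j\ge0}(S/L_j)Z^j,$$
where $L_j\supseteq Q^t$ for all $j$ and $L_j=L_t$ for $j\ge t$. The module $Z^tE\cong(S/L_t)[Z](-t)$ has regularity at most $t+\sigma$, and $E/Z^tE$ vanishes in degrees above $t-1+\sigma$. Hence
$$\delta t+e(I)=\reg(I^t)=\reg(E)+1\le t+\sigma+1=\delta t+t+kb.$$
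So $t\ge e(I)-kb\ge b^k$, which proves (ii).
\end{proof}

\end{document}
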